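\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator*{\colim}{colim}

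\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Locally analytic vectors over the stack of norms]{Recovering continuous representations from locally analytic vectors over the stack of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $p$-adic Lie group and let $G^\la$ be Hauck's group stack over the $p$-adic branch of the stack of norms. We show that passing to locally analytic vectors embeds the derived category of \emph{all} solid $\Z_p$-representations of $G$ fully faithfully into sheaves on $*/G^\la$. This was known for smooth representations killed by a power of $p$. We determine the essential image, and we prove that suave sheaves on $*/G^\la$ are equivalent to admissible complexes of $p$-adically complete representations. We also identify sheaves on $*/G^\la$ with locally analytic representations over every base, with no slope or finiteness hypothesis.
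\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a $p$-adic Lie group $G$, not necessarily compact.

\subsection{Motivation and background}

The $p$-adic local Langlands programme uses three kinds of representations: smooth representations modulo $p$, unitary Banach representations and locally analytic representations. Schneider--Teitelbaum \cite{ST} showed that taking locally analytic vectors is exact and faithful on admissible Banach representations. In general it is not full. For instance, $d/dx$ is an endomorphism of the locally analytic vectors in $\Cont(\Z_p,\Q_p)$ which does not extend to $\Cont(\Z_p,\Q_p)$. For $\mathrm{GL}_2(\Q_p)$, Colmez--Dospinescu \cite{CD} recover admissible unitary representations of residually finite length from their locally analytic vectors, using the $p$-adic Langlands correspondence for that group.

Rodrigues Jacinto--Rodr\'iguez Camargo \cite{RR1,RR2} defined derived locally analytic vectors of solid representations over a $p$-adic field, and described locally analytic representations as sheaves on a classifying stack. Porat \cite{Po} extended the first of these to mixed characteristic. His coefficient rings satisfy a slope condition and a finiteness condition, which exclude for example $\F_p(\!(T^{1/p^\infty})\!)$, and he names the removal of the slope condition as a goal. The recent work \cite[\S5]{ALRS} on decompletion remarks that its methods adapt to mixed characteristic, but is carried out over $\Q_p$.

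Our starting point is the paper \cite{Ha} of Hauck. Let $\N$ be the stack of norms of Clausen--Scholze, and put
\[
\N^\circ\coloneqq\N_{|p|<1}\;,\qquad \X\coloneqq\N^\circ/\R_{>0}\;.
\]
Hauck constructs a group stack $G^\la$ over $\X$ and proves two comparison theorems. Over a Tate Huber pair satisfying Porat's conditions, sheaves on $*/G^\la$ are locally analytic representations \cite[Thm.~5.3]{Ha}. Over a ring $B$ killed by a power of $p$, smooth representations embed fully faithfully into $\D(\X_B/G^\la)$ \cite[Thm.~6.1, Rem.~6.10]{Ha}. We remove the hypotheses from both theorems. The outcome is that over $\X$, in contrast with $\Q_p$, taking locally analytic vectors loses no information.

\subsection{Main results}

For an analytic stack $Y$ over $\Z_p$, let $\Rep(G,Y)$ be the category of $\Z_{p,\square}[G]$-modules in $\D(Y)$. If $Y$ lies over $\X$, the usual formula defines derived locally analytic vectors $V^\la$, and hence a full subcategory $\Rep^\la(G,Y)$ of locally analytic representations (Definition~\ref{defi:la}).

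\begin{introthm}[Theorem~\ref{thm:base}]\label{intro:1}
For every analytic stack $Y$ over $\X$, pullback along $Y\to Y/G^\la$ induces an equivalence
\[
\D(Y/G^\la)\cong\Rep^\la(G,Y)\;.
\]
In particular, this holds over every complete Tate Huber pair in which $p$ is topologically nilpotent.
\end{introthm}

Now let $Z$ be any analytic stack over $\Z_p$, and let $q\colon\X_Z\to Z$ be the base change of $\X$. The following is our central result.

\begin{introthm}[Theorem~\ref{thm:ff}]\label{intro:2}
The functor
\[
\Phi\colon\Rep(G,Z)\longrightarrow\D(\X_Z/G^\la)\;,\qquad V\longmapsto(q^*V)^\la
\]
is fully faithful. In particular, there is a fully faithful embedding $\D(\Z_{p,\square}[G])\hookrightarrow\D(\X/G^\la)$.
\end{introthm}

No smoothness, torsion, completeness or admissibility is assumed of $V$. Hauck's embedding factors through $\Phi$, and its image consists exactly of the objects whose underlying sheaf is pulled back from $Z$ (Proposition~\ref{prop:smooth}). For such objects, $q^*V$ is already locally analytic. The new point is that $V$ can be recovered even when $q^*V$ is far from locally analytic.

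To describe the image of $\Phi$, let $k$ be a complete Noetherian local $\Z_p$-algebra with finite residue field, and let $G_0\subseteq G$ be a small uniform open subgroup. Call $\Pi\in\D(k_\square[G])$ \emph{admissible} if its restriction to $G_0$ lies in the thick subcategory generated by $\Cont(G_0,k)$. This includes admissible smooth representations when $k$ is a field, and unit balls of admissible unitary Banach representations when $k=\Z_p$. Write $\Pi^\vee$ for the $k$-linear dual and put $\Pi\mathbin{\widehat\otimes}\cO\coloneqq\sHom(q^*\Pi^\vee,\cO)$.

\begin{introthm}[Theorems~\ref{thm:image} and~\ref{thm:adm}]\label{intro:3}
The functor $\Pi\mapsto(\Pi\mathbin{\widehat\otimes}\cO)^\la$ is an equivalence
\[
\{\text{admissible objects of }\D(k_\square[G])\}\cong\{\text{objects of $\D(\X_k/G^\la)$ which are suave over $\X_k$}\}\;.
\]
The right-hand side is also the image under $\Phi$ of the representations that are perfect over $k[\![G_0]\!]$.
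\end{introthm}

Theorem~\ref{thm:image} also describes the whole essential image of $\Phi$ over $k$ in terms of the six functors. As a consequence of Theorem~\ref{intro:3}, a locally analytic $\Q_p$-representation comes from an admissible unitary Banach representation if and only if it extends to a suave sheaf on $\X/G^\la$ (Corollary~\ref{cor:unitary}).

For the trivial group, Theorems~\ref{intro:2} and~\ref{intro:3} give back \cite[Props.~2.13, 2.15]{Ha}. The link between suaveness and admissibility is due, for smooth representations, to Fargues--Scholze \cite{FS} and Heyer--Mann \cite[Prop.~5.3.14]{HM}. We do not treat locally $L$-analytic representations for $L\neq\Q_p$.

The idea is visible for $G=\Z_p$. Locally analytic representations are then sheaves on the open unit disc. A function on that disc over $\N^\circ$ is a Laurent series in a pseudouniformiser $\pi$ which is invariant under rescaling $\pi$. It is therefore an element of the Iwasawa algebra $\Z_p[\![T]\!]$.

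\subsection{Organisation of the paper}

Section~2 constructs distribution algebras on $\N^\circ$ and computes their cohomology. Sections~3, 4 and~5 prove Theorems~\ref{intro:1}, \ref{intro:2} and~\ref{intro:3}, in that order.

\subsection*{Notations and conventions}

We use light condensed mathematics and the analytic stacks of \cite{CS}. Tensor products, $\Hom$s and limits are derived, and tensor products are solid. Apart from Huber pairs, rings carry the analytic structure induced from $\Z_\square$. \emph{Static} means concentrated in degree zero. We put $K\coloneqq\Z(\!(\pi)\!)$ and write $P\coloneqq\prod_{\mathbb N}\Z$ for the compact projective generator of solid abelian groups. The letter $q$ denotes the structure map of $\N$, $\N^\circ$, $\X$ or any base change of these. Pullbacks from the base are often suppressed.

The category $\Rep(G,Y)$ is closed symmetric monoidal, with $\otimes$ and $\sHom$ computed on underlying objects. We write $(-)^{hG}$, $(-)_{hG}$, $\Res$ and $\Ind$ for invariants, coinvariants, restriction to an open subgroup and its left adjoint. We use three standard facts.
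\begin{enumerate}[label=(F\arabic*)]
\item The tensor product of two connective, derived $\pi$-complete solid $\Z[\![\pi]\!]$-modules is derived $\pi$-complete \cite[Prop.~2.12.10]{Ma}. Hence the tensor product of a Banach $K$-module with an orthonormalisable one is the usual completed tensor product.
\item If $L\dashv R$ and there is some natural isomorphism $RL\cong\mathrm{id}$, then $L$ is fully faithful. (Apply the dual of \cite[Lem.~A1.1.1]{Jo} to homotopy categories.)
\item Let $f\colon X\to Y$ be $!$-able and put $\DD\coloneqq\sHom(-,f^!\cO)$. The suave objects of $\D(X)$ form a thick subcategory, stable under base change in $Y$, on which $\DD$ is an anti-equivalence. For suave $F$, the right adjoint of $f_!(F\otimes-)$ is $\DD F\otimes f^*(-)$. For $f=\mathrm{id}$, suave means dualisable \cite[\S4.4]{HM}. Suaveness over $Y$ is preserved by $!$-pushforward along prim maps \cite[Lem.~4.5.16]{HM}. By the criterion \cite[Lem.~4.4.5]{HM}, it can be tested on an \'etale cover of $X$.
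\end{enumerate}

\section{Distribution algebras over the stack of norms}

Fix a uniform open subgroup $G_0\subseteq G$ with $[G_0,G_0]\subseteq G_0^{p^2}$. The subgroup of $p$-th powers in any uniform open subgroup will do. Choose a basis $\gamma_1,\dots,\gamma_d$, and identify the manifold $G_0$ with $\Z_p^d$ by $x\mapsto\gamma_1^{x_1}\cdots\gamma_d^{x_d}$. Put $\Lambda\coloneqq\Z_p[\![G_0]\!]=\Z_{p,\square}[G_0]$ and $b_i\coloneqq\gamma_i-1$. Let $\nu$ be the order function for the powers of the maximal ideal of $\Lambda$. The following facts are classical; see \cite[Ch.~7]{DDMS}, \cite[Thm.~3.22]{Ve} and \cite[V.2.2.2, V.2.5.8]{La}.
\begin{enumerate}[label=(L\arabic*)]
\item Each element of $\Lambda$ is uniquely a sum $\sum_\alpha a_\alpha b^\alpha$ with $a_\alpha\in\Z_p$, and its order is $\min_\alpha(v_p(a_\alpha)+|\alpha|)$.
\item The trivial module has a finite free resolution $Q_\bullet\to\Z_p$ which lifts a Koszul complex. In particular, there is a constant $c$ such that each cycle $z$ of the augmented complex is the boundary of some $y$ with $\nu(y)\geq\nu(z)-c$.
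\item $\Hom_\Lambda(\Z_p,\Lambda)$ is free of rank one over $\Z_p$ and sits in degree $d$.
\end{enumerate}
Thus $(-)^{hG_0}$ and $(-)_{hG_0}$ commute with limits, colimits, pullbacks and pushforwards. Moreover, there is a character $\chi$ such that $\omega\coloneqq\chi[-d]$ satisfies
\begin{equation}\label{eq:PD}
V^{hG_0}\cong(\omega\otimes V)_{hG_0}\;.
\end{equation}

From \cite{Ha} we take the following.
\begin{enumerate}[label=(H\arabic*)]
\item The norm with $|\pi|=1/2$ defines a cover $g\colon\AnSpec K\to\N$. It presents $\N$ as the quotient by the group $\AnSpec K'$ acting through $\pi\mapsto\pi X$, where
\[
K'\coloneqq\colim_{\varepsilon>0}O_\varepsilon[1/\pi]\;,\qquad O_\varepsilon\coloneqq\Bigl(\bigoplus_{j\in\Z}\Z[\![\pi]\!]\,\pi^{\lceil\varepsilon|j|\rceil}X^j\Bigr)^{\wedge}_\pi\;.
\]
The coefficient of $X^0$ defines a retraction of $\cO\to g_*\cO$ \cite[Cor.~2.6, proof of Lem.~2.7]{Ha}.
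\item Pullback along an $\R_{>0}$-torsor is fully faithful \cite[proof of Prop.~2.11]{Ha}.
\item The group stack $G^\la$ is functorial in $G$ and is the disjoint union of the translates of $G_0^\la$. The latter is the relative spectrum of an algebra $C$ on $\X$, descended from the $K$-algebra $\colim_{s\to0}C_s$, where
\[
C_s\coloneqq\Bigl\{\sum_\alpha c_\alpha\binom x\alpha:c_\alpha\in K,\ v_\pi(c_\alpha)-s|\alpha|\to\infty\Bigr\}\;.
\]
The descent datum fixes the $\binom x\alpha$ \cite[Lems.~3.4, 3.6, Thm.~3.7]{Ha}.
\item The map $f\colon\X/G_0^\la\to\X$ is $!$-able and prim, and $f_!\cong f_*$. The same holds after any base change \cite[Lem.~6.6, Prop.~7.1]{Ha}. We use this only for uniform groups.
\end{enumerate}
For $\cE\in\D(\N)$ and $E=g^*\cE$, the descent datum gives a map $\delta\colon E\to E\otimes_KK'$. It is semilinear for $\pi\mapsto\pi X$ and becomes the identity at $X=1$. Let $e_j\colon E\to E$ be the coefficient of $X^j$ in $\delta$. Semilinearity gives
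\begin{equation}\label{eq:ej}
e_j=\pi^je_0\pi^{-j}\;.
\end{equation}

\begin{defi}
Let $M$ be an abelian group which is complete and separated for a descending $\mathbb N$-filtration with order function $\nu$. For $s>0$, put
\[
M_s\coloneqq\Bigl\{\sum_{n\in\Z}m_n\pi^n:m_n\in M,\ n+s\nu(m_n)\to\infty\text{ as }|n|\to\infty\Bigr\}\;.
\]
This is a Banach $K$-module for the valuation $\min_n(n+s\nu(m_n))$. Its unit ball is denoted $M_s^+$.
\end{defi}

The rings $\Lambda_s$ are variants of the distribution algebras of \cite{ST,JN,Po}. Suppose that an exact complex with filtered differentials satisfies a bound as in (L2). Working one coefficient at a time, we see that it stays exact after applying $(-)_s$, with differentials open onto their images. It is then also exact as a complex of condensed groups.

For the $T$-adic filtration, put
\[
D_s\coloneqq\Z[\![T_1,\dots,T_d]\!]_s=\Bigl\{\sum_\alpha d_\alpha T^\alpha:d_\alpha\in K,\ v_\pi(d_\alpha)+s|\alpha|\to\infty\Bigr\}\;.
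\]
The closed polydisc of radius $2^{-r}$ over $K$ is the spectrum of $\colim_{s<r}D_s$; see \cite[proof of Prop.~2.5]{Ha}. Let $\N_r\subseteq\N^\circ$ be the closed substack $\{|p|\leq2^{-r}\}$, so that $\N^\circ=\colim_{r\to0}\N_r$. Applying $(-)_s$ to the strict exact sequence
\[
0\to\Z[\![T]\!]\xrightarrow{T-p}\Z[\![T]\!]\to\Z_p\to0\;,
\]
we find that $S_r\coloneqq g^{-1}(\N_r)$ is the spectrum of $\colim_{s<r}(\Z_p)_s$.

Let $\cA_r$ be the pushforward of $\cO$ from the $d$-dimensional closed polydisc of radius $2^{-r}$ over $\N_r$. We view it, and modules over it, as sheaves on $\N_r$, $\N^\circ$ or $\N$ as convenient.

\begin{rem}\label{rem:static}
Call a sheaf on $\N^\circ$ static if its pullbacks to all terms of the \v Cech nerves of the maps $S_a\to\N_a$ are static. For $\N^\circ/G^\la$, use the maps $S_a\to\N_a/G^\la$ instead. By (F1), the sheaves $C$ and $\cA_r$ and their tensor products are static. By descent, the space of maps into a static sheaf from a tensor product of static sheaves and connective solid modules is discrete. So algebra structures, group actions and equivariant maps on static sheaves can be specified on charts, with no higher coherences. For sheaves that come from $\X$ or $\X/G^\la$, these structures descend by (H2).
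\end{rem}

\begin{lem}\label{lem:alg}
The sheaves $\cA_r$ form an inverse system, as $r\to0$, of associative algebras under $q^*\Lambda$, with
\[
A_r\coloneqq g^*\cA_r=\colim_{s<r}\Lambda_s\;.
\]
\end{lem}

\begin{proof}
We have $g^*\cA_r=\colim_{s<r}\Z_p[\![T_1,\dots,T_d]\!]_s$, for the filtration by powers of the maximal ideal. By (L1), the map $T^\alpha\mapsto b^\alpha$ identifies this module with $\colim_{s<r}\Lambda_s$. The descent datum fixes the coordinates, so
\begin{equation}\label{eq:delta}
\delta\Bigl(\sum\lambda_n\pi^n\Bigr)=\sum\lambda_n\pi^nX^n\;.
\end{equation}
This map respects the product coming from $\Lambda$, is the identity on $\Lambda$, and is compatible with changing $r$. Now apply Remark~\ref{rem:static}.
\end{proof}

\begin{lem}\label{lem:coh}
Let $\cE\in\D(\N)$.
\begin{enumerate}[label=(\roman*)]
\item The map $q_*\cE\to g^*\cE$ is the inclusion of the direct summand cut out by $e_0$.
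\item For any analytic stack $Z$ over $\Z_\square$ and any $W\in\D(Z)$, we have $q_*\cE\otimes W\cong q_*(\cE\otimes q^*W)$.
\item The map $\Lambda\to q_*\cA_r$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
By (H1), $\cE$ is functorially a retract of $\cE\otimes g_*\cO=g_*g^*\cE$. For the latter sheaf, the natural map $q_*\to g^*$ is $\delta$, and the pullback of the retraction is the coefficient of $X^0$. This gives (i). It also reduces (ii) to sheaves of the form $g_*E$. For these, (ii) holds because $qg$ is affine with the induced analytic structure. Finally, $e_0(\sum\lambda_n\pi^n)=\lambda_0$ by \eqref{eq:delta}, so (iii) follows from (i).
\end{proof}

On charts, sections of $C$ and of $C\otimes\cA_r$ are functions on $G_0$, so identities between them can be checked pointwise. The coproduct of $C$ and the integration pairing $\Lambda\otimes C\to\cO$ give an action of $G_0\times G_0$ on $C$, namely $((\gamma,\gamma')\varphi)(x)=\varphi(\gamma^{-1}x\gamma')$. Let this group act on $\cA_r$ by $a\mapsto\gamma a\gamma'^{-1}$. Consider
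\[
\eta\coloneqq\sum_\alpha\binom x\alpha\otimes b^\alpha\;.
\]
With $T^\alpha$ in place of $b^\alpha$, the series converges in $C_{s'}\otimes_KD_s$ whenever $s'<s$. It is fixed by the descent datum, so it gives compatible maps $\cO\to C\otimes\cA_r$. As a function, $\eta$ is the tautological map $G_0\to\Lambda$. Hence it is invariant under $G_0\times G_0$.

\begin{prop}\label{prop:dist}
For any $Y$ over $\N^\circ$ and any $E\in\D(Y)$, evaluation on $\eta$ gives a $(G_0\times G_0)$-equivariant isomorphism
\[
\sHom(C,E)\xrightarrow{\ \sim\ }\lim_{r\to0}\,(\cA_r\otimes E)\;.
\]
\end{prop}

\begin{proof}
Equivariance follows from the invariance of $\eta$. For $E'\in\D(Y)$, both $\Hom(E'\otimes C,E)$ and $\lim_r\Hom(E',\cA_r\otimes E)$ satisfy descent in $Y$. So we may assume that $Y$ lies over some $S_a$. For $r\leq a$ we then have $\cA_r\otimes E=\colim_{s<r}D_s\otimes_KE$. Thus the target is $\lim_sD_s\otimes_KE$, and the source is $\lim_s\sHom_K(C_s,E)$.

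We now use the trace-class argument of \cite[Lem.~4.12]{Ha}. Consider the pairing $C_s\otimes_KD_s\to K$ for which $\binom x\alpha$ and $T^\alpha$ are dual bases. For $s'<s$, this pairing and $\eta$ give maps
\[
D_{s'}\otimes_KE\to\sHom_K(C_{s'},E)\xrightarrow{\ \eta\ }D_s\otimes_KE\to\sHom_K(C_s,E)\;.
\]
Contracting $\eta$ with the pairing yields the inclusions $D_{s'}\to D_s$ and $C_s\to C_{s'}$. So any two consecutive maps compose to a transition map, and the two limits agree.
\end{proof}

The next statement is a dual form of Kohlhaase's resolution \cite{Ko}; compare \cite[Prop.~6.5]{Po} and \cite[Lem.~6.6]{Ha}.

\begin{cor}\label{cor:acyclic}
For the action by left translation, the map $\cO\to C^{hG_0}$ is an isomorphism.
\end{cor}

\begin{proof}
We may work on $\N^\circ$. Taking $Q_\bullet$ to consist of right modules, we have $Q_\bullet\otimes_\Lambda\Lambda_s=(Q_\bullet)_s$. This is a resolution of $(\Z_p)_s$ by (L2). Hence the augmentation identifies $(\cA_r)_{hG_0}$ with $\cO_{\N_r}$. As $\Z_p$ is perfect over $\Lambda$, Proposition~\ref{prop:dist} gives
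\[
\sHom(C^{hG_0},E)\cong\sHom(C,E)_{hG_0}\cong\lim_r(\cO_{\N_r}\otimes E)\cong E
\]
for every $E$. The composite is restriction along $\cO\to C^{hG_0}$, because the augmentation sends $\eta$ to the constant function $1$. The Yoneda lemma finishes the proof.
\end{proof}

\section{Locally analytic representations over an arbitrary base}

Let $Y$ be any analytic stack over $\X$.

\begin{defi}\label{defi:la}
For $V\in\Rep(G,Y)$, put $V^\la\coloneqq(C\otimes V)^{hG_0}$. Here $G_0$ acts diagonally, by left translation on $C$. Right translation makes $V^\la$ a representation of $G_0$. We call $V$ \emph{locally analytic} if evaluation at $1$ is an isomorphism $V^\la\to V$. These objects span $\Rep^\la(G,Y)$.
\end{defi}

Let $(B,B^+)$ be a complete Tate Huber pair with pseudouniformiser $\pi$ in which $p$ is topologically nilpotent. By (F1), the pullback of $C$ to $(B,B^+)_\square$ consists of the Mahler series with exponentially decaying coefficients in $B$. So Definition~\ref{defi:la} agrees with \cite[Def.~4.14]{Ha} whenever that definition applies. For compact $G$ it then agrees with \cite[Def.~5.9]{Po}, by \cite[Lem.~4.12]{Ha}.

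Write $BG\coloneqq Y/G^\la$, with the maps $Y\xrightarrow{u}BG\xrightarrow{f}Y$. A subscript $0$ indicates the corresponding object for $G_0$. The map $v\colon BG_0\to BG$ is an \'etale cover with discrete fibre $G/G_0$, so $v_!\dashv v^*$ and $f$ is $!$-able.

Let $\cC\coloneqq u_!\cO$. This is the sheaf of compactly supported locally analytic functions on $G$, descended to $BG$ by right translation. By Remark~\ref{rem:static} and base change, left translation makes it an object of $\Rep(G,BG)$. Define
\[
\iota\colon\D(BG)\to\Rep(G,Y)\;,\qquad F\mapsto f_!(\cC\otimes F)\;.
\]
By the projection formula, the underlying sheaf of $\iota F$ is $u^*F$. The functor $\iota$ is $\D(Y)$-linear and commutes with colimits and base change. Let $\rho$ be its right adjoint.

Decomposing $G$ into right and left cosets, respectively, gives
\begin{equation}\label{eq:cosets}
\Res\cC\cong v_!\cC_0\;,\qquad v^*\cC\cong\Ind\cC_0\;.
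\end{equation}
Both isomorphisms come from extension by zero. By the projection formula they yield
\begin{equation}\label{eq:resind}
\Res\circ\,\iota\cong\iota_0\circ v^*\;,\qquad\Ind\circ\,\iota_0\cong\iota\circ v_!\;,
\end{equation}
and the second is obtained from the first by adjunction. The same holds with any open subgroup in place of $G_0$. We will use the following formal lemma several times.

\begin{lem}\label{lem:open}
Let $T\colon\mathsf A\to\mathsf B$ and $T_0\colon\mathsf A_0\to\mathsf B_0$ be colimit-preserving functors of presentable stable categories. Let $\Res\colon\mathsf A\to\mathsf A_0$ and $\Res\colon\mathsf B\to\mathsf B_0$ be conservative, colimit-preserving functors with left adjoints $\Ind$. Assume that $\Res T\cong T_0\Res$, and that the resulting map $\Ind T_0\to T\Ind$ is an isomorphism. If $T_0$ is fully faithful, then so is $T$. In that case, $V\in\mathsf B$ lies in the image of $T$ if and only if $\Res V$ lies in the image of $T_0$.
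\end{lem}

\begin{proof}
For $U_0\in\mathsf A_0$ and $U\in\mathsf A$ we have
\[
\Hom(\Ind U_0,U)=\Hom(U_0,\Res U)=\Hom(T_0U_0,\Res TU)=\Hom(T\Ind U_0,TU)\;.
\]
Every object is the colimit of its bar resolution $(\Ind\Res)^{\bullet+1}$, so $T$ is fully faithful. If $\Res V$ lies in the image of $T_0$, then by induction all terms of the bar resolution of $V$ lie in the image of $T$. That image is closed under colimits. The converse is clear.
\end{proof}

\begin{thm}\label{thm:base}
The functor $\iota$ is an equivalence $\D(Y/G^\la)\cong\Rep^\la(G,Y)$. The restriction of $\iota\rho V$ to $G_0$ is $V^\la$. If $G=G_0$, then
\begin{equation}\label{eq:rho}
\rho V\cong(\cC\otimes f^*V)^{hG}\;.
\end{equation}
\end{thm}

\begin{proof}
Assume first that $G=G_0$. Then $u$ is relatively affine with the induced analytic structure, and $\cC=u_*\cO$ is a commutative algebra in $\Rep(G,BG)$. The functor $E\mapsto\cC\otimes f^*E=u_*E$ is an equivalence $\D(Y)\to\Mod_\cC(\D(BG))$. Its inverse is $f_*$, which is $f_!$ by (H4). Units and counits can be tested on underlying objects, so the same formulas give an equivalence
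\[
\Rep(G,Y)\cong\Mod_\cC(\Rep(G,BG))\;.
\]
Under it, $\iota$ becomes $F\mapsto\cC\otimes F$, where $G$ acts trivially on $F$. The right adjoint is therefore \eqref{eq:rho}, and the unit is
\[
F\to(\cC\otimes F)^{hG}=\cC^{hG}\otimes F\;.
\]
This is an isomorphism by Corollary~\ref{cor:acyclic}. Hence $\iota$ is fully faithful, and its image consists of those $V$ for which the counit $\iota\rho V\to V$ is an isomorphism.

We have $\iota\rho V=(\iota\cC\otimes V)^{hG}$. Over $\N^\circ$, the sheaf $\iota\cC=f_*(\cC\otimes\cC)$ is static. It consists of the functions of two variables that are invariant under simultaneous right translation, that is, the functions $\varphi(yx^{-1})$ with $\varphi\in C$. Left translation in $x$ and in $y$ becomes right and left translation of $\varphi$, respectively. The multiplication of $\cC$ becomes $\varphi\mapsto\varphi(1)$. So the counit is the map $V^\la\to V$ of Definition~\ref{defi:la}.

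For general $G$, apply Lemma~\ref{lem:open} using \eqref{eq:resind}. Passing to right adjoints in the second formula of \eqref{eq:resind} gives $v^*\rho\cong\rho_0\Res$, and hence $\Res\iota\rho V\cong V^\la$.
\end{proof}

In particular, $V^\la$ is a representation of all of $G$ and does not depend on $G_0$.

\begin{lem}\label{lem:rho}
The functor $\rho$ commutes with colimits, with base change in $Y$ and with restriction to open subgroups. Moreover, the map $v_!\rho_0\to\rho\Ind$ is an isomorphism.
\end{lem}

\begin{proof}
Compatibility with restriction follows from \eqref{eq:resind} as above. It reduces the first two claims to $G=G_0$, where they follow from \eqref{eq:rho}.

By \eqref{eq:resind}, the last map is an isomorphism on locally analytic objects. The cone of $V^\la\to V$ is killed by $\rho_0$. So it remains to show that $\rho_0W=0$ implies $\rho_0\Res\Ind W=0$. Now $\Res\Ind W$ is a direct sum indexed by the double cosets $G_0\gamma G_0$. On a small enough open subgroup, a given summand is a finite sum of conjugates of restrictions of $W$. These have no locally analytic vectors, because $\rho$ commutes with restriction and with isomorphisms of Lie groups.
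\end{proof}

\section{Comparison with solid representations over $\Z_p$}

Let $Y$ lie over $\N^\circ$. For $V\in\Rep(G_0,Y)$, define the left $\cA_r$-module
\begin{equation}\label{eq:theta}
\Theta_r(V)\coloneqq(\cA_r\otimes V)^{hG_0}\cong\cA_r\otimes_\Lambda(\omega\otimes V)\;.
\end{equation}
Here $\gamma\in G_0$ acts on $\cA_r$ by $a\mapsto a\gamma^{-1}$, and the isomorphism is \eqref{eq:PD}. The next lemma plays the role of the description of locally analytic representations by distribution algebras in \cite[Thm.~B]{RR2}.

\begin{lem}\label{lem:kappa}
Let $G=G_0$ and let $Y$ lie over $\N^\circ$. Then $\rho$ has a fully faithful right adjoint $\kappa$, and there is a natural isomorphism
\[
\kappa\rho W\cong\omega^{-1}\otimes\lim_{r\to0}\Theta_r(W)\;.
\]
\end{lem}

\begin{proof}
The adjoint exists because $\rho$ preserves colimits. In the triple $\iota\dashv\rho\dashv\kappa$, the functor $\iota$ is fully faithful, and hence so is $\kappa$. Furthermore, $\kappa\rho$ is right adjoint to $\iota\rho=(-)^\la$. Write $G_1$ and $G_2$ for the copies of $G$ acting on $C$ by left and right translation. By \eqref{eq:PD},
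\begin{align*}
\Hom_{G_2}\bigl((C\otimes V)^{hG_1},W\bigr)&\cong\Hom_{G_1\times G_2}(C\otimes\omega\otimes V,W)\\
&\cong\Hom_{G_1}\bigl(V,\omega^{-1}\otimes\sHom(C,W)^{hG_2}\bigr)\;.
\end{align*}
Proposition~\ref{prop:dist} identifies $\sHom(C,W)^{hG_2}$ with $\lim_r\Theta_r(W)$.
\end{proof}

\begin{thm}\label{thm:ff}
For every analytic stack $Z$ over $\Z_p$, the functor
\[
\Phi\coloneqq\rho\circ q^*\colon\Rep(G,Z)\to\D(\X_Z/G^\la)
\]
preserves colimits and is fully faithful. An object $F$ lies in its image if and only if $v^*F$ lies in the image of $\Phi_0$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:open} and~\ref{lem:rho}, it suffices to prove full faithfulness for $G=G_0$. By (H2) and Lemma~\ref{lem:rho}, we may replace $\X_Z$ by $\N^\circ_Z$. The right adjoint of $\Phi$ is then $q_*\kappa$. For $W\in\Rep(G,Z)$, Lemma~\ref{lem:coh} and \eqref{eq:PD} give
\[
q_*\Theta_r(q^*W)\cong\bigl(q_*(\cA_r\otimes q^*W)\bigr)^{hG}\cong(\Lambda\otimes W)^{hG}\cong\omega\otimes W\;.
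\]
These are isomorphisms of left $\Lambda$-modules, natural in $W$ and in $r$, since the middle one is induced by the algebra map $q^*\Lambda\to\cA_r$. By Lemma~\ref{lem:kappa},
\[
q_*\kappa\Phi(W)\cong\omega^{-1}\otimes\lim_rq_*\Theta_r(q^*W)\cong W\;.
\]
So $\Phi$ is fully faithful by (F2).
\end{proof}

Now let $B$ be a solid $\F_p$-algebra. The embedding of smooth representations in \cite[Thm.~6.1]{Ha} is pullback along
\[
m\colon\X_B/G^\la\to\AnSpec B/G^\sm\;,
\]
where $G^\sm$ is the Betti stack of $G$.

\begin{prop}\label{prop:smooth}
An object $F\in\D(\X_B/G^\la)$ lies in the image of $m^*$ if and only if $u^*F$ lies in $q^*\D(B)$. Every such object lies in the image of $\Phi$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Assume that it holds. The functor $q^*$ is $\D(\Z_{p,\square})$-linear, and it is fully faithful by Theorem~\ref{thm:ff} for the trivial group. Hence $\iota F\cong q^*W$ for some representation $W$ over $B$, and $F\cong\rho\iota F\cong\Phi(W)$.

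By Lemma~\ref{lem:open} applied to $m^*$, we may assume that $G=G_0$. Let $\cC^\sm$ be the regular representation on $\AnSpec\F_p/G^\sm$, with underlying module $C^\sm=\Cont(G,\F_p)$. The inclusion of locally constant functions gives a map
\[
m^*(\cC^\sm\otimes W)^{hG}\to(\cC\otimes q^*W)^{hG}\cong F\;.
\]
Both sides have underlying sheaf in $q^*\D(B)$. So it suffices to show that the map is an isomorphism after applying $q_*u^*$. By (H2) and Lemma~\ref{lem:coh}(ii), this reduces to $q_*(C\otimes\F_p)=C^\sm$, which is \cite[Lem.~6.8]{Ha}. Indeed, the image of $e_0$ consists of the finite $\F_p$-linear combinations of the $\binom x\alpha$, and these form $C^\sm$ by Mahler's theorem.
\end{proof}

\begin{rem}
The functor $\Phi$ is not an equivalence, even for $G=1$ and $Z=\AnSpec\F_p$. Let $\cE$ be the pushforward of $\cO$ from the closed unit disc. Then $q_*\cE=\F_p[T]$ by Lemma~\ref{lem:coh}(i). On the chart, $q^*q_*\cE\to\cE$ is therefore the inclusion of polynomials into overconvergent power series.
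\end{rem}

\section{Admissibility}

Let $k$ be a complete Noetherian local $\Z_p$-algebra with finite residue field $\F$, and put $\Lambda_k\coloneqq\Lambda\otimes k=k[\![G_0]\!]$. We first show that compact modules over distribution algebras on $\N$ come from the Iwasawa algebra. The idea of generating a module by its constant terms is taken from \cite[Prop.~2.15]{Ha}, which treats perfect complexes for the trivial group.

\begin{prop}\label{prop:gaga}
Put $\cA\coloneqq\cA_r\otimes k$ and $A\coloneqq A_r\otimes k$. The functor
\[
\D(\Lambda_k)\to\Mod_\cA(\D(\N))\;,\qquad M\mapsto\cA_r\otimes_\Lambda q^*M
\]
is fully faithful, with right adjoint $q_*$. If $\cE$ is an $\cA$-module such that $g^*\cE$ is compact over $A$, then $\cE$ is the image of a compact object.
\end{prop}

\begin{proof}
Since $\cA_r\otimes_\Lambda q^*M=(\cA_r\otimes q^*M)_{hG_0}$, the unit is an isomorphism by Lemma~\ref{lem:coh}. For the second assertion, we first prove the following.

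\medskip
\noindent\textbf{Claim.} If $E=g^*\cE$ is compact and connective, there is a map $\cA\otimes P\to\cE$ which is surjective on $H^0$ after applying $g^*$.

\medskip
\noindent\emph{Proof of the claim.} By compactness, there is a map $\sigma\colon P\to E$ whose $A$-linear extension $\tilde\sigma\colon A\otimes P\to E$ is surjective on $H^0$. As $P$ is projective, we can write $\delta\sigma=(\tilde\sigma\otimes1)c$ up to homotopy, for some map
\[
c\colon P\to(A\otimes P)\otimes_KK'\;.
\]
As $P$ is compact, there are $s<r$, $\varepsilon>0$ and $n\geq0$ such that $\pi^nc$ comes from a map
\[
P\to L\otimes_{\Z[\![\pi]\!]}O_\varepsilon\;,\qquad\text{where}\quad L\coloneqq\Lambda_s^+\otimes k\otimes P=\Lambda_s^+\otimes_{\Z[\![\pi]\!]}\prod_{\mathbb N}k[\![\pi]\!]\;.
\]
The derived reduction of the target modulo $\pi^{n+1}$ is a direct sum indexed by the exponents $j$ of $X$. By compactness again, our map factors modulo $\pi^{n+1}$ through finitely many summands. Hence
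\[
c=\sum_{|j|\leq J}c_jX^j+\pi c'
\]
for some $J$, where $c_j$ is the coefficient of $X^j$ in $c$ and $c'$ is a map $P\to L\otimes_{\Z[\![\pi]\!]}O_\varepsilon$.

Now set $X=1$ and compose with $\tilde\sigma$. Let $t\colon P\to L$ be the value of $c'$ at $X=1$, and let $\tilde t$ be its linear extension to an endomorphism of $L$. We have $\tilde\sigma c_j=e_j\sigma$, so \eqref{eq:ej} gives
\[
\tilde\sigma\circ(1-\pi\tilde t)=\sum_{|j|\leq J}\pi^j\tilde\sigma_j\;,\qquad\text{where}\quad\sigma_j\coloneqq e_0\pi^{-j}\sigma\;.
\]
By (F1), $L$ is derived $\pi$-complete, so $1-\pi\tilde t$ is invertible. Therefore the maps $\tilde\sigma_j$ are jointly surjective on $H^0$. By Lemma~\ref{lem:coh}(i), each $\sigma_j$ factors through $q_*\cE$. Thus $\tilde\sigma_j$ is the pullback of a map $\cA\otimes P\to\cE$. As $P^{2J+1}\cong P$, this proves the claim.

\medskip
After a shift we may assume that $g^*\cE$ is connective. Apply the claim to $\cE$ and then to successive cones. We obtain maps $\cE_1\to\cE_2\to\dots\to\cE$, where $\cE_n$ is a finite extension of shifts of $\cA\otimes P$ and the cone of $g^*\cE_n\to g^*\cE$ sits in degrees $\leq-n$. Hence $\cE=\colim_n\cE_n$.

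By (H1), $\Hom_\cA(\cE,\cE')$ is a retract of $\Hom_A(g^*\cE,g^*\cE')$, naturally in $\cE'$. So $\cE$ is compact, and it is a retract of some $\cE_n$. Finally, $\cA\otimes P$ is the image of the compact object $\Lambda_k\otimes P$. By full faithfulness, the images of compact objects form a thick subcategory, which therefore contains $\cE$.
\end{proof}

\begin{defi}
An object $F\in\D(\X_k/G^\la)$ is \emph{weakly suave} if, for every affine analytic stack $S$ over $\X_k$, the right adjoint of
\[
f_!(F\otimes-)\colon\D(S/G^\la)\to\D(S)
\]
preserves colimits.
\end{defi}

Weakly suave objects form a thick subcategory. By (F3), it contains the suave objects.

\begin{thm}\label{thm:image}
Let $F\in\D(\X_k/G^\la)$.
\begin{enumerate}[label=(\roman*)]
\item $F$ is weakly suave if and only if $F\cong\Phi(M)$ with $M\in\D(k_\square[G])$ compact over $\Lambda_k$.
\item $F$ is suave over $\X_k$ if and only if $F\cong\Phi(M)$ with $M\in\D(k_\square[G])$ perfect over $\Lambda_k$.
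\item $F$ lies in the image of $\Phi$ if and only if $v^*F$ lies in the subcategory generated under colimits by weakly suave objects.
\end{enumerate}
\end{thm}

\begin{proof}
We have $f_{0!}(v^*F\otimes-)=f_!(F\otimes v_!(-))$, and $v^*$ is conservative and preserves colimits. So $F$ is weakly suave if and only if $v^*F$ is. Together with (F3) and Theorem~\ref{thm:ff}, this reduces all claims to $G=G_0$. Then (iii) follows from (i), since $\D(\Lambda_k)$ is compactly generated.

\emph{Step 1: the conditions on $M$ are sufficient.} By \eqref{eq:rho} and \eqref{eq:PD}, we have
\[
\Phi(\Lambda_k\otimes W)\cong u_*W[-d]
\]
for any solid abelian group $W$. For $W=\Z$, this object is suave by (F3), because $u$ is prim. For $W=P$, the functor $f_!(u_*P\otimes-)=P\otimes u^*(-)$ has right adjoint $u_*\sHom(P,-)$. Over an affine base this preserves colimits, because $P\otimes P\cong P$ is compact. Now pass to thick subcategories.

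\emph{Step 2: if $F$ is weakly suave, then $g^*\Theta_r(\iota F)$ is compact.} We work over $S=S_r\times\AnSpec k$ and put $A=A_r\otimes k$. Let $A^\natural$ be the left $A$-module $A$, with $\gamma\in G$ acting by $a\mapsto a\gamma^{-1}$. It is the object of coinvariants of $A\otimes\Lambda$ under $a\otimes\lambda\mapsto a\gamma^{-1}\otimes\gamma\lambda$. By (L2), it is thus a perfect $A\otimes\Lambda^{\mathrm{op}}$-module. In particular, it is compact in $\Mod_A(\Rep(G,S))$.

It is also locally analytic. Indeed, pulling back $\eta$ along the inversion of $G^\la$ gives the function $x\mapsto x^{-1}$ in $C\otimes A_r$. The orbit map $a\mapsto(x\mapsto ax^{-1})$ is then an equivariant section of $(A^\natural)^\la\to A^\natural$, and retracts of locally analytic objects are locally analytic. By Theorem~\ref{thm:base}, $\rho A^\natural$ is a compact object of $\Mod_A(\D(S/G^\la))$.

The linear functor $f_!(F\otimes-)$ induces a functor on $A$-modules. Its right adjoint is computed on underlying objects and so preserves colimits. Hence the induced functor preserves compact objects. By \eqref{eq:rho} and the projection formula, it sends $\rho A^\natural$ to
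\[
\bigl(f_!(F\otimes\cC)\otimes A^\natural\bigr)^{hG}=(\iota F\otimes A^\natural)^{hG}=g^*\Theta_r(\iota F)\;.
\]

\emph{Step 3: end of the proof of} (i). Pull back to $\N_k^\circ$. By Step~2 and Proposition~\ref{prop:gaga}, the module $M_r\coloneqq q_*\Theta_r(\iota F)$ is compact and
\[
\cA_r\otimes_\Lambda q^*M_r\cong\Theta_r(\iota F)\;.
\]
For $r'<r$ we have $\cA_r\otimes_{\cA_{r'}}\Theta_{r'}\cong\Theta_r$ by \eqref{eq:theta}. So $M_{r'}\to M_r$ becomes an isomorphism under a fully faithful functor, and is an isomorphism. Put $M\coloneqq\omega^{-1}\otimes\lim_rM_r$. This is compact, and $\Theta_r(q^*M)\cong\Theta_r(\iota F)$ compatibly in $r$. Lemma~\ref{lem:kappa} gives $\kappa\rho q^*M\cong\kappa F$, whence $\rho q^*M\cong F$. By (H2), this isomorphism descends to $\X_k$.

\emph{Step 4: end of the proof of} (ii). Let $F$ be suave. By (i), $F\cong\Phi(M)$ with $M$ compact. By (H4) and (F3), the object $f_!F\cong q^*(M^{hG})$ is dualisable. Put $M'\coloneqq\omega\otimes M$ and $N\coloneqq\F\otimes_{\Lambda_k}M'$. Pulling back along $\AnSpec\F(\!(\pi)\!)\to\X_k$ and using \eqref{eq:PD}, we see that $\F(\!(\pi)\!)\otimes_\F N$ is dualisable. It is therefore perfect \cite[Cor.~5.51.1]{An}. Being compact, $N$ is a finite sum of shifts of products $\prod_I\F$. It follows that each $I$ is finite.

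We show that $M'$ is perfect by induction on the total dimension of $N$. A compact $\Lambda_k$-module is a retract of a bounded complex with terms $\prod_{\mathbb N}\Lambda_k$, so its cohomology groups are profinite. Suppose that $M'\neq0$, and let $n$ be its top degree. Then $H^n(N)$ is the quotient of $H^n(M')$ by the maximal ideal of $\Lambda_k$. It is nonzero by the topological Nakayama lemma. Lift a nonzero class to a map $\Lambda_k[-n]\to M'$. The cone is compact, and its reduction has smaller total dimension. So the cone is perfect, and hence so are $M'$ and $M$.
\end{proof}

\begin{thm}\label{thm:adm}
The functor $\Psi\colon\Pi\mapsto\rho(\Pi\mathbin{\widehat\otimes}\cO)$ is an equivalence from admissible objects of $\D(k_\square[G])$ to objects of $\D(\X_k/G^\la)$ which are suave over $\X_k$.
\end{thm}

\begin{proof}
The $k$-module $\Lambda_k$ is a product of copies of $k$, and $\Cont(G_0,k)$ is the corresponding completed direct sum. Each is the dual of the other. So $\Pi\mapsto\Pi^\vee$ is an anti-equivalence from admissible objects to objects that are perfect over $\Lambda_k$.

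For $V\in\Rep(G,\X_k)$, put $\rho'V\coloneqq(\cC\otimes f^*V)_{hG}$. By \eqref{eq:cosets}, this functor commutes with restriction to $G_0$ and with induction from $G_0$. By \eqref{eq:PD} and \eqref{eq:rho}, we have $\rho'_0V\cong\rho_0(\omega^{-1}\otimes V)$. Apply Theorems~\ref{thm:ff} and~\ref{thm:image}(ii) to $G_0$, and then Lemma~\ref{lem:open}. This shows that $\rho'q^*$ is an equivalence from objects that are perfect over $\Lambda_k$ to suave objects.

For any $F$, the projection formula gives $f_!(F\otimes\rho'V)\cong(\iota F\otimes V)_{hG}$. Therefore
\[
\Hom(F,\DD\rho'V)\cong\Hom_G(\iota F\otimes V,\cO)\cong\Hom\bigl(F,\rho\,\sHom(V,\cO)\bigr)\;.
\]
Taking $V=q^*\Pi^\vee$, we get $\Psi(\Pi)\cong\DD\rho'q^*(\Pi^\vee)$. By (F3), this is a composite of two anti-equivalences and an equivalence.
\end{proof}

\begin{rem}
The completion in $\Psi$ is needed. Take $G=\Z_p$, $k=\F_p$ and $\Pi=\Cont(\Z_p,\F_p)$. Then $\Psi(\Pi)$ is suave. By contrast, $\Phi(\Pi)$ is not suave, since $\Pi$ is not finitely generated over $\F_p[\![\Z_p]\!]$.
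\end{rem}

The locus $\{|p|>0\}$ in $\X$ is an open substack $j\colon\AnSpec\Q_p\to\X$, by \cite[Lem.~2.12]{Ha}.

\begin{cor}\label{cor:unitary}
Let $V$ be a static locally analytic representation of $G$ over $\Q_p$. Then $V$ is the space of locally analytic vectors of an admissible unitary Banach representation if and only if $V\cong j^*F$ for a suave $F\in\D(\X/G^\la)$.
\end{cor}

\begin{proof}
Let $\Pi\in\D(\Z_{p,\square}[G])$ be admissible. Open pullback commutes with $\sHom$ and with $\rho$, and $\Pi^\vee$ is compact over $\Z_p$. Hence $j^*\Psi(\Pi)\cong\Pi[1/p]^\la$. The cohomology groups of $\Pi[1/p]$ are the $\Q_p$-duals of $G$-representations on finitely generated $\Lambda$-modules. They are thus admissible unitary Banach representations. Such representations have no higher locally analytic vectors; see \cite[Thm.~7.1]{ST} and \cite[Thm.~2.2.3]{Pa}. Therefore
\[
H^i(j^*\Psi(\Pi))\cong H^i(\Pi[1/p])^\la\;.
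\]
If $V$ extends to a suave sheaf, Theorem~\ref{thm:adm} now gives $V\cong H^0(\Pi[1/p])^\la$ for some admissible $\Pi$. For the converse, take $\Pi$ to be a $G$-stable unit ball. It is admissible because its dual is finitely generated over $\Lambda$, which is Noetherian of finite global dimension.
\end{proof}

\end{document}
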